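\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RN}{\operatorname{R}}
\newcommand{\lead}{\mathrel{\triangleright}}
\newcommand{\eps}{\varepsilon}
\title{Graphs of bounded degree can require\\longer words than crown graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A word represents a graph when its alternating pairs of letters are the edges. The representation number is the number of copies of each letter that such a word needs. For bipartite graphs on $N\ge9$ vertices it is at most $\lceil N/4\rceil$, and the largest value known for general graphs is $\lfloor N/2\rfloor$. Both values come from dense graphs. We show that density is unnecessary: for every $\eps>0$, there are word-representable graphs of bounded degree and bounded pathwidth with representation number at least $(1/2-\eps)N$. If arbitrarily large girth is also required, we obtain $(1/3-\eps)N$, which still exceeds the bipartite maximum. Linear growth already occurs for triangle-free graphs of maximum degree five. Every word representing one of these graphs, uniform or not, has quadratic length. The proof forces a long cycle to have only two edges in one of its directions, whichever representing word is used to orient it. Such a cycle synchronises the occurrences of distant letters.
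\end{abstract}

\section{Introduction}
Two letters \emph{alternate} in a word if, once all other letters are deleted, no two equal letters stand side by side. A word \emph{represents} a graph if its letters are the vertices and its alternating pairs are the edges. Thus $abacbc$ represents the path with edges $ab$ and $bc$. A graph $G$ that has such a word is \emph{word-representable}. It then has a \emph{uniform} one, in which all letters occur equally often~\cite{KP}, and the least possible common multiplicity is the \emph{representation number} $\RN(G)$.

The standard examples with large representation number are dense. The crown graph, a complete bipartite graph less a perfect matching, has representation number $\lceil N/4\rceil$ when it has $N\ge10$ vertices~\cite{GKP}. Colbrook and Drysdale~\cite{CD}, completing work of Mozhui and Krishna~\cite{MK}, proved that
\begin{equation}\label{eq:bip}
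 \RN(G)\le\lceil N/4\rceil\qquad\text{for every bipartite graph $G$ on $N\ge9$ vertices.}
\end{equation}
Halld\'orsson, Kitaev and Pyatkin~\cite{HKP} showed that a crown with an added universal vertex has representation number $\lfloor N/2\rfloor$, and that every word-representable graph satisfies $\RN(G)\le2N$.

One might expect sparse graphs to have much shorter words. This is so for bipartite graphs, whose representation number is bounded in terms of the maximum degree, and also in terms of the treewidth (see Section~\ref{sec:short}). We prove that it fails in general, even when both parameters are bounded at once. The \emph{bandwidth} of a graph is the least $B$ for which its vertices can be numbered $1,\ldots,N$ so that adjacent vertices differ by at most $B$. A graph of bandwidth $B$ has maximum degree at most $2B$ and pathwidth at most $B$.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $g\ge5$. There is a constant $B$ such that, for all sufficiently large $N$, there are word-representable graphs $G_1,G_2$ on $N$ vertices, each of bandwidth at most $B$, with the following properties.
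\begin{enumerate}[label=\textup{(\roman*)}]
\item $\RN(G_1)\ge(1/2-\eps)N$, and every word representing $G_1$ has length at least $(1/2-\eps)N^2$.
\item $G_2$ has girth at least $g$, $\RN(G_2)\ge(1/3-\eps)N$, and every word representing $G_2$ has length at least $(1/3-\eps)N^2$.
\end{enumerate}
\end{theorem}

The bounds on length apply to nonuniform words as well. All the bounds have the largest possible order of growth, and (i) asymptotically matches the dense example of~\cite{HKP}. Part (ii) shows that~\eqref{eq:bip} does not extend to triangle-free graphs, or even to graphs that are locally trees.

\begin{corollary}\label{cor:crown}
For every $g$ there is a constant $\Delta$ such that, for all large $N$, some word-representable graph of order $N$, girth at least $g$ and maximum degree at most $\Delta$ has a larger representation number, and a longer shortest representing word, than every bipartite graph of order $N$.
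\end{corollary}
\begin{proof}
By~\eqref{eq:bip}, a bipartite graph has a uniform representing word of length at most $N\lceil N/4\rceil$. Take $\eps<1/12$ in Theorem~\ref{thm:main}(ii).
\end{proof}

A very small degree suffices if only linear growth is wanted.

\begin{theorem}\label{thm:five}
For every $k\ge2$, there is a triangle-free word-representable graph $G$ with $66k+36$ vertices, maximum degree five and bandwidth at most $132$, such that $\RN(G)\ge k$.
\end{theorem}

Graphs of maximum degree three have bounded representation number (Corollary~\ref{cor:three}). Degree four is therefore the only undecided case.

\subsection{Earlier work and the main obstacle}
Hefty, Horn, Muir and Owens~\cite{HHMO24} applied partially ordered sets and probabilistic methods to representation numbers, and obtained upper bounds involving the maximum degree. Theorem~\ref{thm:five} shows that no bound in terms of the degree alone can cover all word-representable graphs. Lower bounds for dense bipartite graphs, random bipartite graphs and hypercubes appear in~\cite{HHMO24,HHMO26}. To our knowledge, no family of bounded degree or bounded treewidth was previously known to have unbounded finite representation number.

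For the dimension of posets, sparse examples are classical. Kelly~\cite{Kelly} realised the comparabilities of a large crown by two long chains running in opposite directions. We use his arrangement, together with the crown and universal vertex of~\cite{HKP}. The obstacle is that a poset comes with its order, whereas a word may orient the graph in any admissible way. In particular, a $3$-colourable graph has an admissible orientation with no long chains at all. Our main task is to construct sparse graphs in which \emph{every} word must contain the long chains.

We control the orientations through flow differences around cycles and the associated height functions, which were studied by Pretzel~\cite{Pretzel} and Propp~\cite{Propp}. For large girth we adapt the method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, which places ordered cycles at random on the edges of a sparse hypergraph. Their graphs have no admissible orientation. Here one prescribed orientation must survive, and the conclusion must concern a cycle chosen in advance.

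\subsection{Outline of the proof}
Each graph consists of a core, which gives the lower bound, and auxiliary parts, which remove the freedom to reorient it.
\begin{enumerate}[label=(\roman*)]
\item \emph{Count occurrences.} A word orients each edge by first occurrences. A cycle that does not span a clique then has at least two edges in each direction. Cycles with exactly two in one direction are called tight (Section~\ref{sec:heights}).
\item \emph{Separate the nonedges in time.} If a row of short cycles is tight in a consistent direction, so is its long boundary. We attach $n$ nonedges to such boundaries so that they must fail to alternate at $n$ different heights (Section~\ref{sec:core}).
\item \emph{Force tightness with small degree.} A pentagon is always tight. Quadrilaterals double its flow difference twice and then copy it to every short cycle in the row (Section~\ref{sec:five}).
\item \emph{Force tightness with large girth.} A random construction makes at least one of many long cycles tight. An inequality between nested cycles transfers this property to the cycle we need (Section~\ref{sec:girth}).
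\end{enumerate}

\subsection{Conventions}
Graphs are finite and simple. An orientation is \emph{semi-transitive} if it is acyclic and, for every arc $u\to v$, the vertices of each directed path from $u$ to $v$ are pairwise adjacent. We use the theorem of~\cite{HKP} that a graph is word-representable if and only if it has a semi-transitive orientation. An orientation in which every cycle has at least two arcs in each direction is semi-transitive. Adding isolated vertices preserves word-representability, and decreases neither $\RN$ nor the length of a shortest representing word.

Every named cycle has a direction of traversal, which turns its edges into ordered \emph{steps} $(u,v)$. Our constructions come with prescribed orientations, which certify that they are word-representable. The \emph{pattern} of a cycle records $+$ for a step that follows the prescribed arc and $-$ for one that opposes it. The lower bounds make no assumption that a word agrees with these arcs.

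\section{From words to heights}\label{sec:heights}
Fix a word $w$ representing $G$. For $0\le\tau\le|w|$, let $h_\tau(v)$ count the occurrences of $v$ among the first $\tau$ letters. We omit $\tau$ from statements that hold at all times. For distinct vertices $u,v$, the values of $h(u)-h(v)$ form an interval of integers. It has exactly two elements if $u,v$ are adjacent, and at least three otherwise.

A step $(u,v)$ is \emph{forward} if $u$ first occurs before $v$, and \emph{backward} otherwise. The values of $h(u)-h(v)$ are $\{0,1\}$ and $\{-1,0\}$, respectively. Hence the numbers of forward and backward steps of a cycle $C$ are
\begin{equation}\label{eq:fb}
 f(C)=\sum_{(u,v)\in C}\max_\tau\bigl(h_\tau(u)-h_\tau(v)\bigr),\qquad
 b(C)=-\sum_{(u,v)\in C}\min_\tau\bigl(h_\tau(u)-h_\tau(v)\bigr).
\end{equation}
The \emph{flow difference} is $\varphi(C)=f(C)-b(C)$. When cycles are added, opposite steps along the same edge cancel in $\varphi$.

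\begin{lemma}[Two steps in each direction]\label{lem:cycle}
If a cycle $C$ contains two nonadjacent vertices, then $f(C)\ge2$ and $b(C)\ge2$. Equivalently, $|\varphi(C)|\le|C|-4$.
\end{lemma}
\begin{proof}
Let $u,v\in C$ be nonadjacent. Suppose $C$ has $f_1$ forward steps from $u$ to $v$, and $f_2$ from $v$ back to $u$. Then $-f_2\le h(u)-h(v)\le f_1$. This difference takes at least three values, so $f_1+f_2\ge2$. Traversing $C$ in the opposite direction gives the bound on $b(C)$.
\end{proof}

We call $C$ \emph{tight} if $|\varphi(C)|=|C|-4$. None of the graphs we construct contains $K_4$, so the lemma applies to all their cycles of length at least four. In particular, every quadrilateral has $\varphi=0$, and by parity every pentagon has $\varphi=\pm1$.

It is convenient to shift the counts. A \emph{height} is a function $H_\tau(v)=h_\tau(v)+\eta(v)$, where the integers $\eta(v)$ do not depend on time. To \emph{normalise} $v$ is to choose $\eta(v)$. The constants cancel around a cycle, so~\eqref{eq:fb} also holds with $H$ in place of $h$. Reversing $w$ replaces each count by a constant minus that count, with time reversed. It therefore interchanges $f(C)$ and $b(C)$ for every cycle.

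For adjacent $u,v$, write $u\lead v$ if $H(u)-H(v)\in\{0,1\}$. Given $\eta(u)$, we can normalise $v$ to obtain whichever of $u\lead v$ and $v\lead u$ we wish. Two vertices are \emph{close} if their heights always differ by at most one.

\begin{lemma}[Common neighbours]\label{lem:common}
Let $u,v$ be distinct, nonadjacent and close. Then $H(u)-H(v)$ takes each of the values $-1,0,1$. If $x$ is a common neighbour, then $u\lead x$ implies $v\lead x$, and $x\lead u$ implies $x\lead v$.
\end{lemma}
\begin{proof}
The difference takes at least three values, which proves the first assertion. Suppose $u\lead x$, and let $\{j,j+1\}$ be the set of values of $H(v)-H(x)$. Then $-j-1\le H(u)-H(v)\le1-j$. Both $-1$ and $1$ occur, so $j=0$. The other implication is symmetric.
\end{proof}

\section{Separating the nonedges}\label{sec:core}
Fix $t\in\{2,3\}$ and integers $\ell,m\ge2$, and put $L=\ell m$. The \emph{frame} consists of $t$ disjoint directed paths
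\[
 S^i:\quad s^i_0\to s^i_1\to\cdots\to s^i_L\qquad(1\le i\le t),
\]
called \emph{tracks}, together with new vertices $r^i_j$ and arcs
\[
 s^1_{j\ell}\to r^i_j\leftarrow s^i_{L-j\ell}\qquad(2\le i\le t,\ 0\le j\le m).
\]
Thus $S^1$ forms a ladder with each other track, and the two sides of each ladder run in opposite directions.

For $1\le j\le m$, the \emph{cell} $C^i_j$ is the cycle that follows $S^1$ from $s^1_{(j-1)\ell}$ to $s^1_{j\ell}$, crosses through $r^i_j$, follows $S^i$ for $\ell$ steps, and returns through $r^i_{j-1}$. It has length $2\ell+4$, and its pattern has two minus signs. The boundary of $a$ consecutive cells of a ladder is a cycle of length $2a\ell+4$. Its pattern again has two minus signs, and its flow difference is the sum of those of the cells. A word is \emph{coherent} if all cells have flow difference $2\ell$, or all have flow difference $-2\ell$.

We next attach \emph{triples} $(x_p,c_p,y_p)$ of new vertices, for $1\le p\le n$, where $n\ge2$. Each triple has indices $\alpha^i_p<\beta^i_p$ for $1\le i\le t$, and an index $\gamma_p$ with $\alpha^1_p<\gamma_p<\beta^1_p$. Its arcs are
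\begin{equation}\label{eq:arcs}
 s^i_{\alpha^i_p}\to y_p,\quad x_p\to s^i_{\beta^i_p}\quad(1\le i\le t),\qquad
 s^1_{\gamma_p}\to c_p,\quad x_p\to c_p,\quad y_p\to c_p.
\end{equation}
The triples are partitioned into \emph{groups}. Triples in one group have the same indices and share the vertex $c_p$; there are no other identifications. For distinct $p,q$ in the same group, we add the arc $x_p\to y_q$. For every ordered pair $p,q$ in different groups, we require
\begin{equation}\label{eq:separate}
 \beta^i_p\le\alpha^i_q\qquad\text{for some }i.
\end{equation}
The resulting oriented graph is a \emph{core}. It has a directed path from $x_p$ to $y_q$ exactly when $p\ne q$.

\begin{lemma}\label{lem:core}
A core is semi-transitive. Its only triangles are $x_py_qc_p$, where $p\ne q$ belong to the same group. In particular, it contains no $K_4$.
\end{lemma}
\begin{proof}
List the vertices $x_p$, the tracks in their own order, the vertices $r^i_j$, the vertices $y_p$ and finally the vertices $c_p$. All arcs point forwards in this list, so the orientation is acyclic. A directed path meets at most one track, and cannot return to it after leaving.

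Suppose an arc $u\to v$ is accompanied by a longer directed path from $u$ to $v$. Every vertex outside the tracks has at most one neighbour on each track. It follows that $v$ is neither a track vertex nor an $r^i_j$, and that the arc does not lead from a track to a $y_p$. A path from $x_p$ enters a track at $\beta^i_p$, after the indices $\alpha^i_p$ and, on $S^1$, after $\gamma_p$. It therefore cannot return to the group of $p$. Similarly, a path from $s^1_{\gamma_p}$ cannot reach any $y_q$ in that group. The only arc leaving $y_p$ goes to $c_p$. Hence the longer path is $x_p\to y_q\to c_p$, and its vertices are pairwise adjacent. Every triangle in an acyclic orientation consists of an arc and such a longer path.
\end{proof}

\begin{proposition}[The cost of a coherent word]\label{prop:cost}
Suppose $G$ contains a core with $n$ triples as an induced subgraph, and let $w$ be a coherent word representing $G$. Then some letter occurs at least $n$ times in $w$, and each of the letters $x_p,c_p,y_p$ occurs at least $n-4$ times.
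\end{proposition}
\begin{proof}
After reversing $w$ if necessary, all cells have flow difference $2\ell$. Normalise each track so that $s^i_j\lead s^i_{j+1}$ for all $j$. Heights are then nonincreasing along every track.

Fix $i\ge2$, and let $C$ be the boundary of the whole ladder between $S^1$ and $S^i$. Since $\varphi(C)=2L$ and $|C|=2L+4$, we have $b(C)=2$. Normalise $r^i_m$, shift the whole track $S^i$, and normalise $r^i_0$, so that
\[
 s^1_L\lead r^i_m,\qquad s^i_0\lead r^i_m,\qquad s^i_L\lead r^i_0.
\]
In formula~\eqref{eq:fb} for $b(C)$, applied to $H$, the step $(r^i_m,s^i_0)$ has minimum $-1$. Every other step has minimum $0$, except possibly $(r^i_0,s^1_0)$. That last step must therefore have minimum $-1$, which means that $s^1_0\lead r^i_0$. For $u\in S^1$ and $v\in S^i$, it follows that
\begin{equation}\label{eq:close}
 -1\le H(s^1_L)-H(s^i_0)\le H(u)-H(v)\le H(s^1_0)-H(s^i_L)\le1.
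\end{equation}
Thus $u$ and $v$ are close, however far apart they are in $G$.

Now fix $p$, and omit the subscript $p$ from its indices. Normalise its vertices so that $s^1_{\alpha^1}\lead y_p$, $x_p\lead s^1_{\beta^1}$ and $s^1_\gamma\lead c_p$. By~\eqref{eq:close} and Lemma~\ref{lem:common}, we have $s^i_{\alpha^i}\lead y_p$ and $x_p\lead s^i_{\beta^i}$ for every $i$. If $u=s^1_j$ with $\alpha^1\le j\le\beta^1$, then
\begin{align*}
 H(u)-1&\le H(s^1_{\alpha^1})-1\le H(y_p)\le H(s^2_{\alpha^2})\le H(u)+1,\\
 H(u)-1&\le H(s^2_{\beta^2})\le H(x_p)\le H(s^1_{\beta^1})+1\le H(u)+1.
\end{align*}
So both $x_p$ and $y_p$ are close to $u$. Taking $u=s^1_\gamma$ in Lemma~\ref{lem:common} gives
\begin{equation}\label{eq:cp}
 x_p\lead c_p,\qquad y_p\lead c_p.
\end{equation}
Taking $u=s^1_{\alpha^1}$ gives $x_p\lead y_q$ for every $q\ne p$ in the same group. For $q$ in another group, the heights are nonincreasing along the directed path from $x_p$ to $y_q$ supplied by~\eqref{eq:separate}. In both cases,
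\begin{equation}\label{eq:crownheights}
 H(x_p)\ge H(y_q)\qquad(p\ne q).
\end{equation}

By~\eqref{eq:cp}, the nonadjacent vertices $x_p,y_p$ are close. Lemma~\ref{lem:common} therefore gives a time $\tau_p$ and an integer $\lambda_p$ with
\[
 H_{\tau_p}(x_p)=\lambda_p,\qquad H_{\tau_p}(y_p)=\lambda_p+1.
\]
Relabel the triples so that $\tau_1\le\cdots\le\tau_n$. Heights do not decrease with time, so~\eqref{eq:crownheights} gives
\[
 \lambda_{p+1}\ge H_{\tau_p}(x_{p+1})\ge H_{\tau_p}(y_p)=\lambda_p+1.
\]
Hence $H_{\tau_n}(x_1)\ge\lambda_n+1\ge\lambda_1+n$, and $x_1$ occurs at least $n$ times.

Finally, for every $p$, equations~\eqref{eq:cp} and~\eqref{eq:crownheights} give
\[
 H_{\tau_1}(c_p)\le H_{\tau_1}(y_p)\le\lambda_1+1,\qquad
 H_{\tau_n}(c_p)\ge H_{\tau_n}(x_p)-1\ge\lambda_n-1.
\]
Thus $c_p$ occurs at least $n-3$ times, and its neighbours occur at least $n-4$ times.
\end{proof}

It remains to enlarge a core so that every representing word is coherent. The next lemma will ensure that representing words still exist.

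\begin{lemma}[Joining oriented pieces]\label{lem:glue}
Partition the vertices of an oriented graph into \emph{lower} and \emph{upper} pieces, each inducing a semi-transitive orientation. Suppose every arc between different pieces leads from a lower piece to an upper piece. Suppose also that, for each lower piece $P$ and upper piece $Q$, contracting all arcs between them in the digraph induced on $P\cup Q$ produces no directed cycle or loop. Then the orientation is semi-transitive, and every triangle lies in one piece.
\end{lemma}
\begin{proof}
A directed path changes piece at most once. Hence the orientation is acyclic, and a directed path with both ends in one piece stays there. If an arc from $P$ to $Q$ were accompanied by a longer directed path with the same ends, that path would lie in $P\cup Q$. It would contract to a closed directed walk of positive length, contrary to the hypothesis. Both assertions follow.
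\end{proof}

\section{Small degree: doubling a pentagon}\label{sec:five}
Fix $k\ge2$ and $\sigma\ge1$. Take the frame with $t=\ell=2$ and $m=3k$, so that $L=6k$. Its cells $C_j=C^2_j$ are octagons with pattern $({+}{+}{+}{-})^2$. Attach $k$ groups of $\sigma$ triples, giving group $j$ the indices
\[
 (\alpha^1,\gamma,\beta^1)=(6j-5,\,6j-3,\,6j-1),\qquad
 (\alpha^2,\beta^2)=(L-6j+1,\,L-6j+5).
\]
Condition~\eqref{eq:separate} holds on $S^1$ if the group of $p$ precedes that of $q$, and on $S^2$ otherwise. We have a core with $n=\sigma k$.

To \emph{match} two disjoint cycles with the same pattern is to join their corresponding vertices. The edges of the two cycles then lie opposite each other in quadrilaterals. Each quadrilateral has flow difference zero, and summing over them shows that matched cycles have equal flow differences.

Let $Z_1$ be a pentagon with pattern ${+}{+}{-}{+}{-}$, and let $Z_2$ be a hexagon with pattern ${+}{+}{-}{+}{+}{-}$. For $i=1,2$, write $Z_i=z_0z_1\cdots z_{a-1}$, where $a=i+4$. Form a new oriented graph $Y_i$ from a cycle $u_0u_1\cdots u_{2a-1}$, whose pattern is that of $Z_i$ repeated twice, by adding the chords
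\[
 u_0\to u_3,\qquad u_a\to u_{a+3}.
\]
Join $u_j$ to $z_{j\bmod a}$ for every $j$. Let $Y_i'$ be the cycle of length $2a-4$ in $Y_i$ that uses both chords. Each chord replaces ${+}{+}{-}$ by ${+}$, so $Y_1'$ has pattern $({+}{+}{-})^2$ and $Y_2'$ has pattern $({+}{+}{+}{-})^2$.

Finally, take new octagons $O_0,\ldots,O_{2m-1}$ with pattern $({+}{+}{+}{-})^2$. Match $Y_1'$ with $Z_2$, match $Y_2'$ with $O_0$, match consecutive octagons, and match $O_{2j-1}$ with $C_j$ for $1\le j\le m$. Call the resulting graph $G_{k,\sigma}$.

\begin{lemma}\label{lem:five}
The graph $G_{k,\sigma}$ is word-representable, all its triangles lie in the core, and every word representing it is coherent.
\end{lemma}
\begin{proof}
Let the core, $Z_1$, $Z_2$ and the even-numbered octagons be the lower pieces. Let $Y_1$, $Y_2$ and the odd-numbered octagons be the upper pieces. Every edge between pieces joins a lower piece to an upper one, and we direct it accordingly. The core is semi-transitive by Lemma~\ref{lem:core}. In each other piece, every cycle has at least two arcs in each direction.

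Contracting a matching gives a copy of one of the two pieces, with some arcs repeated. Contracting the arcs between $Z_i$ and $Y_i$ gives $Z_i$ with the chord $z_0\to z_3$, again with repeated arcs. Each of the three cycles in this graph has arcs in both directions. Lemma~\ref{lem:glue} now proves the first two assertions.

Consider any representing word. Summing over the $2a$ quadrilaterals between $Z_i$ and $Y_i$ shows that $u_0\cdots u_{2a-1}$ has flow difference $2\varphi(Z_i)$. The chords cut off two further quadrilaterals, so $\varphi(Y_i')=2\varphi(Z_i)$. Following the matchings, we obtain
\[
 \varphi(C_j)=\varphi(O_0)=\varphi(Y_2')=2\varphi(Z_2)=2\varphi(Y_1')=4\varphi(Z_1)
\]
for every $j$. Since $\varphi(Z_1)=\pm1$, the word is coherent.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:five}]
The triples are attached only at odd positions on the tracks. The numbers of vertices and their degrees are therefore as follows.
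\begin{center}
\begin{tabular}{lcc}
\toprule
Vertices & Number & Degree at most\\
\midrule
Tracks, even positions & $6k+2$ & $5$\\
Tracks, odd positions & $6k$ & $\sigma+3$\\
$r^2_j$ & $3k+1$ & $4$\\
$x_p$ and $y_p$ & $2\sigma k$ & $\sigma+2$\\
$c_p$ & $k$ & $2\sigma+1$\\
Octagons $O_j$ & $48k$ & $5$\\
$Z_1,Y_1,Z_2,Y_2$ & $33$ & $5$\\
\bottomrule
\end{tabular}
\end{center}
The order is $(2\sigma+64)k+36$.

For $1\le j\le k$, let layer $j$ consist of group $j$, the vertices $s^1_a,s^2_{L-a}$ with $6j-6<a\le6j$, the vertices $r^2_a$ with $3j-3<a\le3j$, and the octagons $O_a$ with $6j-6\le a<6j$. It has $2\sigma+64$ vertices. The remaining $36$ vertices form layer $0$. Every edge lies within a layer or between consecutive layers, so the bandwidth is at most $4\sigma+128$.

By Lemma~\ref{lem:five} and Proposition~\ref{prop:cost}, we have $\RN(G_{k,\sigma})\ge n=\sigma k$, and every representing word has length at least $2n(n-4)$. When $\sigma=1$, the graph has maximum degree five and is triangle-free by Lemma~\ref{lem:core}. This proves Theorem~\ref{thm:five}.

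For Theorem~\ref{thm:main}(i), take the largest $k$ for which the order is at most $N$, and add isolated vertices. As $N\to\infty$, the ratio $n/N$ tends to $\sigma/(2\sigma+64)$. A sufficiently large fixed $\sigma$ gives both bounds.
\end{proof}

\section{Large girth: a random construction}\label{sec:girth}
Fix $g\ge5$. Quadrilaterals are no longer available, so we replace the equalities of Section~\ref{sec:five} by inequalities. The groups must also be single triples. A third track will allow many triples to be attached to a comparatively small frame.

\subsection{Making a given cycle tight}
If an oriented graph $F$ contains a cycle $Z$, we \emph{attach} $F$ to a cycle of another oriented graph by identifying that cycle with $Z$ in a new copy of $F$. The two patterns are required to agree.

\begin{lemma}[Forcing one cycle]\label{lem:force}
Let $Z$ be a cycle of length at least $g$ whose pattern has exactly two minus signs. There is an oriented graph $F$, containing $Z$ as an induced subgraph, with the following properties. Let $G$ be obtained from an oriented graph $K$ by attaching copies of $F$ to any collection of cycles with this pattern.
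\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K$ is semi-transitive, then so is $G$.
\item If $K$ has girth at least $g$, then so has $G$.
\item If $G$ is triangle-free, then each of the chosen cycles is tight in every word representing $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=2g$ and $T_0=Z$. Obtain $T_{i+1}$ from a copy of $T_i$ by replacing each step with $g$ steps: the first keeps the old sign, and the others have sign $+$. Join each vertex of $T_i$ to its copy in $T_{i+1}$ by a \emph{spoke}. The rings $T_0,\ldots,T_d$ and their spokes form a \emph{tube}. Each ring has exactly two minus signs in its pattern.

Contracting the spokes between $T_i$ and $T_{i+1}$ gives an acyclic digraph. Indeed, a cycle in it either goes once around the ring and meets both signs, or consists of an old step and its replacement. In the second case, the old arc and the first replacement arc point in opposite directions around that cycle. Put $A=|T_d|$, and number the vertices of $T_d$ by $1,\ldots,A$ so that all arcs in the contraction of $T_{d-1}$ and $T_d$ increase the number.

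Let $\rho=A^2$ and $\delta=1/(2\rho)$, and take disjoint sets $V_1,\ldots,V_\rho$ of a large size $\nu$. Form a hypergraph by choosing each of the $\nu^\rho$ transversals independently with probability $\nu^{1-\rho+\delta}$. A hypergraph cycle of length $j\ge2$ means a cycle of length $2j$ in the incidence graph. The expected number of hyperedges is $\nu^{1+\delta}$, and the expected number of cycles of length $j\le\rho$ is $O(\nu^{j\delta})=O(\sqrt\nu)$. Deleting one hyperedge from each such cycle, we obtain a hypergraph $\mathcal H$ with at least $\nu^{1+\delta}/2$ hyperedges and no cycle of length at most $\rho$.

Order each hyperedge $e$ by the indices of the parts, and choose an $A$-element subset $e'\subseteq e$ uniformly and independently. Fix any linear order of $V_1\cup\cdots\cup V_\rho$. By the Erd\H{o}s--Szekeres theorem, each hyperedge has an $A$-element subset on which this order agrees with the order of the parts or with its reverse. Call such a subset \emph{monotone}. The probability that some linear order makes no $e'$ monotone is at most
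\[
 (\rho\nu)!\left(1-\binom{\rho}{A}^{-1}\right)^{\nu^{1+\delta}/2}<1
\]
for large $\nu$. Fix the subsets so that every linear order makes at least one of them monotone.

For each hyperedge $e$, take a new tube. Identify its ring $T_0$ with $Z$, and place its ring $T_d$ on $e'$, with the numbering following the order of the parts. This defines $F$. Let $J$ be its subgraph on $V_1\cup\cdots\cup V_\rho$, whose edges are those of the outer rings. We verify the three properties in turn.

\smallskip
(a) Let $K$, the copies of $J$ and the intermediate rings of even index be lower pieces, and let the rings of odd index be upper pieces. Direct all spokes from lower to upper pieces. Each ring is semi-transitive. Arcs of $J$ increase the index of the part, so $J$ is acyclic. An arc of $J$ and a longer directed path with the same ends would form a cycle of length at most $\rho$. Since $\mathcal H$ has no short cycles, this would be a single outer ring. But such a ring has at least two arcs in each direction. Thus $J$ is semi-transitive.

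We have already checked the contraction of two consecutive rings. Contracting a ring $T_{d-1}$ into $J$ adds only arcs that increase the index of the part, by the choice of numbering. Contracting a ring $T_1$ into $K$ adds internally disjoint paths alongside existing arcs. Each added path is either directed in the same way as its arc, or is not directed. No directed cycle arises, and Lemma~\ref{lem:glue} applies.

\smallskip
(b) Suppose $C$ is a cycle of length less than $g$. If it meets a copy of $J$, it avoids $K$, which is at distance $d$. Outside $K$, different tubes meet only at vertices of $\mathcal H$. The absence of short cycles in $\mathcal H$ then confines $C$ to a single tube. Otherwise, $C$ avoids every copy of $J$, and it meets an intermediate ring because $K$ has girth at least $g$.

In either case, choose a ring $T_i$ met by $C$ with $i\ge1$ as large as possible, taking it in the single tube in the first case. Either $C$ is that ring, or it enters and leaves the ring by different spokes to $T_{i-1}$. The ends of those spokes are at least $g$ steps apart along $T_i$, a contradiction.

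\smallskip
(c) Fix a representing word and a tube. Each step $(u,v)$ of $T_i$ determines a cycle that takes this step, follows the spoke at $v$, runs backwards along the replacement path in $T_{i+1}$, and returns by the spoke at $u$. Together these $|T_i|$ cycles traverse every spoke between the two rings once in each direction. Summing their numbers of forward steps and using Lemma~\ref{lem:cycle}, we obtain
\[
 f(T_i)+b(T_{i+1})+|T_i|\ge2|T_i|.
\]
The same argument applies to backward steps. Hence
\begin{equation}\label{eq:monotone}
 b(T_i)\le b(T_{i+1}),\qquad f(T_i)\le f(T_{i+1}).
\end{equation}
In each copy of $F$, the order of first occurrences makes some $e'$ monotone. The outer ring on $e'$ then has $b=2$ or $f=2$. By~\eqref{eq:monotone}, the chosen cycle $T_0$ has $b\le2$ or $f\le2$. Lemma~\ref{lem:cycle} shows that it is tight.
\end{proof}

\subsection{Attaching many triples}
Take the frame with $t=3$ and $\ell=g$. Every cycle in it contains at least $\ell$ track edges, so its girth is at least $g$. Attach the graph of Lemma~\ref{lem:force} to the boundary of every two consecutive cells in each ladder, and call the result $G_0$. It has girth at least $g$, maximum degree at most $\Delta_0$ and at most $\kappa L$ vertices, where $\Delta_0\ge4$ and $\kappa$ depend only on $g$.

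\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $D$ be a large fixed integer, and put $\Delta=\Delta_0+2D$. Fix a multiple $W$ of $g$ with $W>2\Delta^g$, and put $M=DW$. For $k\ge1$, take $G_0$ with $L=3WMk$. Divide the vertices $s^i_1,\ldots,s^i_L$ of each track into $Mk$ consecutive \emph{stations}, numbered from $1$. Divide each station into three consecutive \emph{windows} of $W$ vertices.

There is one triple for each choice of $0\le j<k$ and positive integers $a_1,a_2,a_3$ with $a_1+a_2+a_3=M+2$. On the three tracks, assign it the stations
\[
 jM+a_1,\qquad(k-1-j)M+a_2,\qquad(k-1-j)M+a_3.
\]
Thus $n=kM(M+1)/2$, and each station is assigned at most $M$ triples. Every triple forms its own group. We will choose $\alpha^i_p$ in the first window of its station, $\beta^i_p$ in the last, and $\gamma_p$ in the middle window on $S^1$.

Any such choices satisfy~\eqref{eq:separate}. It suffices to find a track on which the station of $p$ precedes that of $q$. If the triples have different values of $j$, one of $S^1,S^2$ works. If they have the same value, their vectors $(a_1,a_2,a_3)$ are distinct and have equal sums, so the vector of $p$ is smaller in some coordinate.

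Start with $G_0$ and the disjoint paths $x_pc_py_p$, and add the remaining edges of~\eqref{eq:arcs} one at a time. Allow each track vertex at most $2D$ new edges, so that all degrees stay at most $\Delta$. Suppose the next edge must join a vertex $v$ to a given window. That window receives at most $M$ edges in total, so at most $M/(2D)=W/2$ of its vertices are full. Fewer than $\Delta^g<W/2$ vertices lie within distance $g-2$ of $v$. Some vertex of the window is therefore available at distance at least $g-1$ from $v$. Joining it to $v$ keeps the girth at least $g$.

The final graph $G$ is a core with copies of $F$ attached. It is word-representable by Lemmas~\ref{lem:core} and~\ref{lem:force}(a). In any representing word, Lemmas~\ref{lem:cycle} and~\ref{lem:force}(c) give
\[
 |\varphi(C^i_j)|\le2\ell,\qquad|\varphi(C^i_j)+\varphi(C^i_{j+1})|=4\ell.
\]
Hence all cells of one ladder have the same flow difference, equal to $2\ell$ or $-2\ell$. The cells $C^2_1$ and $C^3_1$ share $\ell\ge5$ steps along $S^1$. If their flow differences were opposite, at most two of these steps would be forward and at most two backward, which is impossible. The word is therefore coherent.

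Proposition~\ref{prop:cost} gives $\RN(G)\ge n$, and every representing word has length at least $3n(n-4)$. Since $L=3M^2k/D\le6n/D$, we have
\[
 |V(G)|\le3n+\kappa L\le(3+6\kappa/D)\,n.
\]

To bound the bandwidth, let layer $j$ contain the triples with parameter $j$ and the $3M$ stations assigned to them. Put each $s^i_0$ in the layer of $s^i_1$. Put each $r^i_a$, and the new vertices of each copy of $F$, in a layer containing a track vertex to which it is attached. The sizes of the layers, and the number of layers spanned by an edge, are bounded independently of $k$. The bandwidth is therefore bounded in terms of $g$ and $D$.

Given $N$, take the largest $k$ with $(3+6\kappa/D)n\le N$, and add isolated vertices. As $N\to\infty$, the ratio $n/N$ tends to $1/(3+6\kappa/D)$. A sufficiently large $D$ gives both required bounds.
\end{proof}

\section{Orientations with short paths}\label{sec:short}
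Every word representing one of our graphs makes a long cycle tight, and so produces a long directed path. The following application of known bounds on poset dimension shows that this feature is necessary. It is in the spirit of~\cite{HKP,HHMO24}, and is included to mark the limits of the constructions.

\begin{proposition}\label{prop:short}
Suppose $G$ has a semi-transitive orientation in which every directed path has at most $a$ vertices. Then $\RN(G)$ is bounded in terms of $a$ and the maximum degree of $G$. It is also bounded in terms of $a$ and the treewidth of $G$.
\end{proposition}
\begin{proof}
Take two copies $v^0<v^1$ of each vertex. Let $P$ be the poset generated by these relations and by $u^0<v^0<u^1<v^1$ for every arc $u\to v$. Concatenate $\dim P$ linear extensions whose intersection is $P$, and erase the superscripts. Adjacent vertices alternate in the resulting word.

Conversely, suppose $u,v$ alternate, with $u$ first. Then $u^0<v^0<u^1$ in each extension, and hence in $P$. The first relation gives a directed path from $u$ to $v$. The second gives directed paths, possibly trivial, from $v$ to some $v'$ and from some $u'$ to $u$, where $u'=v'$ or $u'\to v'$. Acyclicity excludes $u'=v'$, and semi-transitivity then makes $u,v$ adjacent. Thus $\RN(G)\le2\dim P$.

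The height of $P$ is at most $2a$. Its cover graph is contained in the graph obtained from $G$ by replacing each vertex with two adjacent copies. If the degree of $G$ is bounded, each element of $P$ is therefore comparable with boundedly many others, and this bounds the dimension~\cite{FK}. If the treewidth of $G$ is bounded, so is that of the cover graph. The dimension of a poset is bounded in terms of this treewidth and its height~\cite{JMMTWW}.
\end{proof}

\begin{corollary}\label{cor:three}
The representation number of a $3$-colourable graph is bounded in terms of its maximum degree, and also in terms of its treewidth. Graphs of maximum degree at most three have bounded representation number.
\end{corollary}
\begin{proof}
Directing each edge towards the larger of its two colours gives a semi-transitive orientation with $a=3$. By Brooks' theorem, every component of a graph of maximum degree three is $3$-colourable or is $K_4$. A transitive orientation of $K_4$ has $a=4$.
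\end{proof}

We do not know whether word-representable graphs of maximum degree four have bounded representation number, or whether the constant $1/3$ in Theorem~\ref{thm:main}(ii) is best possible.

\end{document}
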